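\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ho}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{The entropy production of a diffusion\\ observed at low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion in $\R^d$ with unknown periodic drift of smoothness $s>1$ is observed at times $0,\tau,\dots,n\tau$, where $\tau>0$ is arbitrary and fixed. The usual methods then give only lower bounds on its entropy production rate. We show that this quantity can be estimated, and that the minimax rate is $n^{-1/2}+n^{-4s/(4s+8+d)}$. This holds for all $s>1$ when $2\le d\le4$, and for $s\ge d-1$ in higher dimensions. The second term is also the order of the smallest entropy production that a test of detailed balance can detect. In every dimension we bound the entropy production from above by a sharp power of the irreversibility of one observed step. The proofs use perturbation estimates for parabolic equations and the commutation of the generator with the transition operator.
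\end{abstract}

\section{Introduction}

Let $(X_t:t\ge0)$ solve the stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt2\,dW_t
\end{equation}
in $\R^d$, $d\ge2$, with an unknown periodic vector field $b$. If $\mu_b$ is the invariant density on the torus, the \emph{entropy production rate} is
\begin{equation}\label{ep}
\sigma(b)=\int_{\T^d}|b-\nabla\log\mu_b|^2\mu_b .
\end{equation}
It equals the relative entropy per unit time between the stationary process and its time reversal, and it vanishes exactly when detailed balance holds \cite{JQQ,DP}. We wish to recover it from the \emph{low frequency} sample
\begin{equation}\label{sample}
X_0,X_\tau,\dots,X_{n\tau},\qquad \tau>0\text{ fixed},\quad n\to\infty .
\end{equation}

Measuring dissipation from a recorded trajectory is a basic problem of stochastic thermodynamics; see the review \cite{Seifert}. Limit theorems for the sample entropy production, which uses the whole path and the drift, are proved in \cite{WXX}. Estimators based on currents, inferred forces and uncertainty relations are developed in \cite{LHGF,FR,MGK,OIDS}, but they recover $\sigma$ only as $\tau\to0$. At a fixed time resolution, the relative entropy between the sampled chain and its reversal \cite{RP} and the thermodynamic uncertainty relation \cite{BS} give lower bounds. Reversibility can be tested at a fixed lag \cite{HS,DFG}, but the power of such tests has not been expressed in terms of $\sigma$.

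The nonparametric theory for the scheme (\ref{sample}) has concentrated on reversible processes, for which $\sigma=0$. For scalar diffusions, Gobet, Hoffmann and Rei\ss{} \cite{GHR} found the minimax rates, Nickl and S\"ohl \cite{NS} proved posterior contraction, and Wang \cite{Wang} established local asymptotic normality. Nickl \cite{Nickl} treats multidimensional diffusions in divergence form. To our knowledge it has remained open whether $\sigma$ can be estimated consistently from (\ref{sample}) over a nonparametric class, and how accurately.

We answer both questions. For drifts of smoothness $s>1$ in dimensions $2\le d\le 4$, the minimax rate is
\[
n^{-1/2}+n^{-4s/(4s+8+d)},
\]
so the parametric rate is attainable exactly when $s\ge2+d/4$. Neither $\tau$ nor $b$ has to be small, and $\mu_b$ is unknown. We also find the optimal separation rate for testing detailed balance, and prove a converse to the lower bound of \cite{RP}.

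The exponent is that of a quadratic functional in a linear inverse problem which smooths by two derivatives, cf.\ \cite{Butucea}. Our problem is nonlinear, and the upper bound rests on two steps.
\begin{itemize}
\item The generator commutes with the transition operator. As Hansen and Scheinkman \cite{HS} observed, this gives moment conditions that are linear in the drift. We show that finitely many functional equations of this kind, together with the mean increment, can be inverted uniformly over a H\"older ball.
\item We expand these equations around a pilot estimator and apply a quadratic correction, in the manner of \cite{BR,Laurent,RLTV}.
\end{itemize}

The error of the expansion is quadratic in the error of the pilot, so at first sight it is as large as the term to be corrected. The point is that it gains one derivative. A similar difficulty arises in the lower bound, where Girsanov's formula is too crude for the second order terms of the likelihood. There we write an incompressible drift in divergence form and use analyticity in its stream matrix.

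Section \ref{sec-main} states the results and derives the upper bound from Proposition \ref{prop-key}, which is proved in Section \ref{sec-inv}. The lower bounds are in Section \ref{sec-low}. Section \ref{sec-semi} collects the semigroup estimates used throughout.

\section{Main results}\label{sec-main}

\subsection{A periodic diffusion model}

Fix $d\ge2$, $\tau>0$, $s>1$ and $B>0$. On $\T^d=\R^d/\Z^d$ we write $\|\cdot\|_q$ for the $L^q$ norm, $H^a$ for the Sobolev spaces, $C^j$ for the usual spaces of integer order, and $\Ho^a=B^a_{\infty\infty}$ for the H\"older--Zygmund spaces. The drift belongs to
\[
\Theta=\{b\in\Ho^s(\T^d;\R^d):\|b\|_{\Ho^s}\le B\},
\]
which is compact in the uniform norm. We set
\[
v_b=b-\nabla\log\mu_b,\qquad j_b=\int b\,\mu_b .
\]
By Lemma \ref{lem-semi}, $\mu_b$ is bounded in $\Ho^{s+1}$ and bounded below, uniformly over $\Theta$.

Under $\PP_b$, the process solves (\ref{sde}) in $\R^d$ and $X_0$ has density $\mu_b$ on $[0,1)^d$. The sample is equivalent to the stationary Markov chain
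\[
Z_i=(Y_{i-1},D_i),\qquad Y_i=X_{i\tau}\bmod\Z^d,\qquad D_i=X_{i\tau}-X_{(i-1)\tau},\qquad 1\le i\le n .
\]
As in \cite{NR}, positions are recorded in $\R^d$. This cannot be dropped in general: the constant drifts $0$ and $(1/\tau,0,\dots,0)$ give the same law to $(Y_i)$ but have different entropy production.

The symbol $\lesssim$ hides constants that depend on $d,\tau,s,B$, but not on $n$ or on the drifts involved. Let $V_N$ be the span of the functions $e_k(x)=e^{2\pi ik\cdot x}$ with $|k|_\infty\le N$, and let $\Pi_N$ be the $L^2$ projection onto it. We shall use $\|f-\Pi_Nf\|_2\lesssim N^{-a}\|f\|_{\Ho^a}$ for $a>0$. We also use the following Littlewood--Paley bounds, valid for $N\ge1$, $l\le l'<a$ and integers $0\le j<a$:
\begin{equation}\label{interp}
\|f\|_{H^{l'}}\lesssim N^{l'-l}\|f\|_{H^l}+N^{l'-a}\|f\|_{\Ho^a},\qquad
\|f\|_{C^j}\lesssim N^{j+d/2}\|f\|_2+N^{j-a}\|f\|_{\Ho^a}.
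\end{equation}

\subsection{Irreversibility of a single step}

Let $\mathcal H(b)$ be the Hellinger distance between the laws of $(Y_0,D_1)$ and $(Y_1,-D_1)$, that is, the $L^2$ distance between the square roots of their densities. Let $\mathcal D(b)$ be their relative entropy. The data processing inequality gives the known bound $\mathcal H(b)^2\le\mathcal D(b)\le\tau\sigma(b)$. Our first result goes in the other direction.

\begin{thm}\label{thm-conv}
For all $d\ge2$, $s>1$ and $b\in\Theta$,
\[
\sigma(b)\lesssim\mathcal H(b)^{2s/(s+2)}\le\mathcal D(b)^{s/(s+2)} .
\]
The exponent of $\mathcal H(b)$ cannot be increased.
\end{thm}

\subsection{Minimax estimation and testing}

Put
\[
\rho_n=n^{-2s/(4s+8+d)} .
\]

\begin{thm}[Upper bound]\label{thm-up}
Suppose that $2\le d\le4$ and $s>1$, or that $d\ge5$ and $s\ge d-1$. There are estimators $\hat\sigma_n$ with the following property. For every $\varepsilon>0$ there is $C<\infty$ such that, for all large $n$,
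\[
\sup_{b\in\Theta}\PP_b\Big(|\hat\sigma_n-\sigma(b)|>C\rho_n^2+C\min\big\{n^{-1/2},\rho_n\sqrt{\sigma(b)}\big\}\Big)\le\varepsilon .
\]
\end{thm}

In particular, the test that rejects detailed balance when $\hat\sigma_n>C\rho_n^2$ has level $\varepsilon$. For a large enough constant $M$, it has power at least $1-\varepsilon$ against every $b\in\Theta$ with $\sigma(b)\ge M\rho_n^2$. Both the estimator and the test are rate optimal.

\begin{thm}[Lower bound]\label{thm-low}
Let $d\ge2$ and $s>\max\{1,d/4\}$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$, every estimator $\tilde\sigma$ and every test $\Psi$ satisfy
\begin{gather*}
\sup_{b\in\Theta}\PP_b\big(|\tilde\sigma-\sigma(b)|\ge c(\rho_n^2+n^{-1/2})\big)\ge\tfrac12-\varepsilon,\\
\PP_0(\Psi=1)+\sup_{b\in\Theta:\ \sigma(b)\ge c\rho_n^2}\PP_b(\Psi=0)\ge1-\varepsilon .
\end{gather*}
\end{thm}

\subsection{Scope of the results}

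Theorems \ref{thm-up} and \ref{thm-low} match for every $s>1$ in dimensions two, three and four. We do not determine the minimax rate when $d\ge5$ and $s<d-1$. The diffusion matrix is assumed known. The estimator uses $s$ and $B$ and involves a minimisation over $\Theta$, and we make no claim about adaptation or computational cost.

\subsection{Proof of the upper bound}\label{sec-up}

Let $m=\lfloor n/5\rfloor$ and consider the blocks $I_a=\{2am+1,\dots,(2a+1)m\}$, $a=0,1,2$. By Lemma \ref{lem-mix} we may treat the three blocks of observations as independent, since this changes probabilities by $o(1)$ uniformly over $\Theta$. Define
\[
K=\lceil n^{1/(2s+4+d)}\rceil,\qquad J=\lceil n^{2/(4s+8+d)}\rceil,\qquad\omega=\min\{1,K^{d/2-s}\}.
\]
We write $\mu,v,\sigma$ for the quantities belonging to the true drift $b$, and put a hat on those belonging to a pilot estimator $\hat b$. The following proposition is the core of the proof.

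\begin{prop}\label{prop-key}
Assume the conditions of Theorem \ref{thm-up}. From $(Z_i:i\in I_0)$ one can construct $\hat b\in\Theta$ and real functions $F_\varphi(y,z)$, linear in $\varphi\in H^2(\T^d;\R^d)$, as follows. For each $\varepsilon>0$ and all large $n$, the statements below hold with probability at least $1-\varepsilon$, with constants that may depend on $\varepsilon$.
\begin{enumerate}
\item With $\eta=\mu/\hat\mu-1$,
\[
\|\eta\|_2\lesssim K^{-s-1},\qquad\|v-\hat v\|_2\lesssim K^{-s},\qquad\|v-\hat v\|_\infty\lesssim\omega .
\]
\item If $Z$ is an independent copy of $Z_1$, then conditionally on the block $I_0$,
\[
\E F_\varphi(Z)=\langle v-\hat v+q,\varphi\rangle,\qquad\E F_\varphi(Z)^2\lesssim\|\varphi\|_{H^2}^2 ,
\]
where the vector field $q$ does not depend on $\varphi$ and satisfies
\begin{equation}\label{q}
\|q\|_1\lesssim K^{-2s-1},\qquad\|q\|_2\lesssim\omega K^{-s-1}.
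\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-up}]
We first record some relations between the exponents. With $\nu=sd/(2s+4+d/2)<d/2$ we have
\[
K\le J,\qquad\rho_n\asymp J^{-s}\asymp K^{-s-\nu/2},\qquad J^2n^{-1/2}\asymp\rho_nJ^{-d/4}.
\]
We claim that
\begin{equation}\label{exps}
J^2n^{-1/2}K^{-s}\lesssim\rho_n^2,\qquad\omega K^{-2s-1}\lesssim\rho_n^2,\qquad K^{-2s-1}\lesssim\rho_n^2+n^{-1/2}.
\end{equation}
The first bound holds because $K^{\nu/2}\le J^{d/4}$. If $d\le4$ and $s\le3$, then $\nu\le1$, which gives the other two. In the remaining cases $s\ge\max\{3,d-1\}$. Then $\omega K^{-1}\le K^{-d/2}\le K^{-\nu}$ and $2(2s+1)\ge2s+4+d$, which again gives both. The second bound also shows that $\omega K^{-s-1}\lesssim\rho_n$.

\emph{1. The estimator.} Let $w=\hat\mu^{1/2}$ and $f=w\hat v$. For $a=1,2$, define the real vector field $U_a$ with components in $V_J$ by requiring that
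\[
\langle U_a,\varphi\rangle=\frac1m\sum_{i\in I_a}F_{w\varphi}(Z_i)
\]
for every real vector field $\varphi$ with components in $V_J$. Set
\[
\hat\sigma_n=\frac1m\sum_{i\in I_1}|\hat v(Y_{i-1})|^2+2\langle f,U_1\rangle+\langle U_1,U_2\rangle .
\]
We condition on the block $I_0$ and work on the event of Proposition \ref{prop-key}. Put $u=w(v-\hat v)$, $\bar q=wq$ and $\Pi=\Pi_J$. Then $f$ and $u$ are bounded in $\Ho^s$, and
\[
\E U_a=\Pi(u+\bar q),\qquad\|u\|_2+\|\bar q\|_2\lesssim K^{-s},\qquad\|f\|_2\lesssim\sqrt\sigma+K^{-s}.
\]
Moreover, both $\bar q$ and $\eta u$ obey the bounds (\ref{q}).

\emph{2. Bias.} Since $\mu=w^2(1+\eta)$, we have $\sigma=\int|\hat v|^2\mu+\langle2f+u,u+\eta u\rangle$. Therefore
\[
\E\hat\sigma_n-\sigma=-\langle(I-\Pi)(2f+u),(I-\Pi)u\rangle+\langle\Pi(2f+2u+\bar q),\bar q\rangle-\langle2f+u,\eta u\rangle .
\]
The first term is $O(J^{-2s})=O(\rho_n^2)$. In the other two, the parts not involving $f$ are $O(\omega K^{-2s-1})=O(\rho_n^2)$. It remains to bound $\langle\Pi f,\bar q\rangle$ and $\langle f,\eta u\rangle$, which we do in two ways. By the Cauchy--Schwarz inequality and (\ref{exps}), they are
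\[
\lesssim(\sqrt\sigma+K^{-s})\,\omega K^{-s-1}\lesssim\rho_n\sqrt\sigma+\rho_n^2 .
\]
Using the $L^1$ bound in (\ref{q}) instead, they are
\[
\lesssim\|f\|_\infty K^{-2s-1}+\|f-\Pi f\|_2\|\bar q\|_2\lesssim n^{-1/2}+\rho_n^2 .
\]

\emph{3. Variance.} Let $N_a=U_a-\E U_a$. Lemma \ref{lem-mix} gives
\[
\E\langle N_a,\varphi\rangle^2\lesssim n^{-1}\|\Pi\varphi\|_{H^2}^2\lesssim n^{-1}J^4\|\varphi\|_2^2 .
\]
The difference $\hat\sigma_n-\E\hat\sigma_n$ is the centred average of $|\hat v|^2$ plus
\[
2\langle N_1,f\rangle+\langle N_1+N_2,u+\bar q\rangle+\langle N_1,N_2\rangle .
\]
By independence,
\[
\E\langle N_1,N_2\rangle^2\lesssim n^{-1}J^4\,\E\|N_2\|_2^2\lesssim n^{-2}J^{8+d}\lesssim\rho_n^4 .
\]
The middle term has standard deviation $O(J^2n^{-1/2}K^{-s})=O(\rho_n^2)$. Since $\hat v$ is bounded, the centred average and $\langle N_1,f\rangle$ have standard deviation at most a constant times
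\[
n^{-1/2}\big(\|f\|_2+\|\Pi f\|_{H^2}\big).
\]
On the one hand, this is $\lesssim J^2n^{-1/2}(\sqrt\sigma+K^{-s})\lesssim\rho_n\sqrt\sigma+\rho_n^2$. On the other hand, summing over dyadic frequency blocks gives $\|\Pi f\|_{H^2}\lesssim1+J^{2-s+d/4}$, so it is also $\lesssim n^{-1/2}+\rho_n^2$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Inversion of the commutation relation}\label{sec-inv}

\subsection{Preliminaries and notation}

Functions may now be complex valued. The dot product is bilinear and $\langle\cdot,\cdot\rangle$ is Hermitian. For $\xi\in\R^d$ put $\nabla_\xi=\nabla+i\xi$. The operators
\[
P_t^{b,\xi}g(x)=\E_x\big[e^{i\xi\cdot(X_t-x)}g(X_t)\big]
\]
form a semigroup on periodic functions, with generator $L^{b,\xi}=\nabla_\xi\cdot\nabla_\xi+b\cdot\nabla_\xi$. The conditional characteristic function of an increment is
\[
r_{b,\xi}=P_\tau^{b,\xi}1 .
\]
For $\xi$ in a bounded set, it is bounded in $\Ho^{s+2}$ by Lemma \ref{lem-semi}. For a vector field $h$ define
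\[
T_{b,\xi}h=h\cdot\nabla_\xi r_{b,\xi}-iP_\tau^{b,\xi}(\xi\cdot h).
\]
If $\mathbf P$ denotes the transition operator of $X$ on $\R^d$ at time $\tau$, then
\begin{equation}\label{comm}
e^{i\xi\cdot x}\,T_{b,\xi}h=[h\cdot\nabla,\mathbf P]\,e^{i\xi\cdot x}.
\end{equation}

Take $b,b'\in\Theta$ and fix $\xi$. Write $P,L,r$ and $P',L',r'$ for the objects belonging to $b$ and $b'$, with $P$ and $P'$ taken at time $\tau$. We have $Lr=P(L1)$, $L'r'=P'(L'1)$ and $L=L'+(b-b')\cdot\nabla_\xi$. Subtracting the first two equations gives the exact identity
\begin{equation}\label{ident}
T_{b,\xi}(b-b')=(P-P')g'-L'(r-r'),\qquad g'=L'1=i\xi\cdot b'-|\xi|^2 .
\end{equation}

\subsection{A uniform left inverse}

\begin{lem}\label{lem-inj}
Let $b\in\Theta$.
\begin{enumerate}
\item For each $x$, the vectors $\nabla_\xi r_{b,\xi}(x)$, $\xi\in2\pi\Z^d$, span $\C^d$.
\item If $h\in L^2(\T^d;\C^d)$ and $T_{b,\xi}h=0$ for all $\xi\in2\pi\mathbb Q^d$, then $h$ is constant.
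\end{enumerate}
\end{lem}

\begin{proof}
1. Write $P_t=P_t^{b,0}$ and suppose that $a\cdot\nabla_\xi r_{b,\xi}(x)=0$ for all $\xi\in2\pi\Z^d$. Then $a\cdot\nabla P_\tau g(x)=0$ for all trigonometric polynomials $g$. By Lemma \ref{lem-semi}, the same holds for all $g\in L^2$. Hence, for smooth $g$, the function $t\mapsto a\cdot\nabla P_tg(x)$ vanishes on $[\tau,\infty)$. It is real analytic on $(0,\infty)$, because $(P_t)$ is an analytic semigroup on $L^2$ and each $P_t$ maps $L^2$ boundedly into $C^1$. It is also continuous at $0$. Thus $a\cdot\nabla g(x)=0$ for every smooth $g$, and $a=0$.

2. By part 1, near any point we can solve $d$ of the equations $h\cdot\nabla_\xi r_{b,\xi}=iP_\tau^{b,\xi}(\xi\cdot h)$ for $h$. Lemma \ref{lem-semi} then shows that $h\in C^2$. The transition density and its gradient have Gaussian upper bounds, so for each $x$ the function $\zeta\mapsto([h\cdot\nabla,\mathbf P]e^{\zeta\cdot})(x)$ is entire on $\C^d$. By (\ref{comm}) it vanishes identically. Taking $\zeta=\beta+2\pi ik$ with $\beta\in\R^d$ and approximating by trigonometric polynomials, we obtain
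\begin{equation}\label{tilt}
[h\cdot\nabla,\mathbf P](e^{\beta\cdot x}g)=0\qquad\text{for all }g\in C^1(\T^d).
\end{equation}

The operator $g\mapsto e^{-\beta\cdot x}\mathbf P(e^{\beta\cdot x}g)$ has a positive continuous kernel on $\T^d$. By the Krein--Rutman theorem, its principal eigenvalue is simple and has a positive eigenfunction $e^\psi$. Simplicity implies that $u=e^{\beta\cdot x+\psi}$ is an eigenfunction of the whole transition semigroup. Hence $\psi\in C^2(\T^d)$ and, for some $\Lambda\in\R$,
\begin{equation}\label{hj}
\Delta\psi+|\beta+\nabla\psi|^2+b\cdot(\beta+\nabla\psi)=\Lambda .
\end{equation}
By (\ref{tilt}), $h\cdot\nabla u$ belongs to the same eigenspace as $u$. Therefore
\begin{equation}\label{const}
h\cdot(\beta+\nabla\psi)\ \text{is constant on }\T^d .
\end{equation}

Let $M=\|b\|_\infty$. Evaluating (\ref{hj}) at a maximum of $\psi$ gives $\Lambda\le|\beta|^2+M|\beta|$. Integrating (\ref{hj}) over $\T^d$ then yields
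\[
\|\nabla\psi\|_2^2\le2M|\beta|+M\|\nabla\psi\|_2 .
\]
Thus $\|\nabla\psi\|_2=O(|\beta|^{1/2})$ as $|\beta|\to\infty$. Divide (\ref{const}) by $|\beta|$ and let $\beta\to\infty$ along a coordinate axis. The corresponding component of $h$ is then an $L^2$ limit of constants, and so is constant.
\end{proof}

The mean increment removes the constants. For a finite set $\Xi\subset\R^d$, let
\[
T_bh=\Big((T_{b,\xi}h)_{\xi\in\Xi},\ \int h\,\mu_b\Big).
\]
We regard the last component as a constant vector field when taking norms.

\begin{prop}\label{prop-inv}
There is a finite set $\Xi$, and for each $b\in\Theta$ a linear operator $S_b$, such that
\[
\langle h,\varphi\rangle=\langle T_bh,S_b\varphi\rangle\qquad\text{for all }h,\varphi\in L^2(\T^d;\C^d).
\]
The operators $S_b$ are bounded on $L^2$, $H^1$, $H^2$ and $L^\infty$, uniformly in $b$.
\end{prop}

\begin{proof}
Write $a_{b,\xi}=\nabla_\xi r_{b,\xi}$. By Lemma \ref{lem-duh}, the maps $b\mapsto a_{b,\xi}\in C^0$, $b\mapsto\mu_b\in C^0$ and $b\mapsto T_{b,\xi}\in\mathcal L(L^2)$ are continuous for the uniform norm on $\Theta$. Part 1 of Lemma \ref{lem-inj} and compactness of $\Theta\times\T^d$ give a finite set $\Xi_0\subset2\pi\Z^d$ with
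\begin{equation}\label{ell}
\sum_{\xi\in\Xi_0}|z\cdot a_{b,\xi}(x)|^2\gtrsim|z|^2\qquad\text{for all }z\in\C^d,\ x\in\T^d,\ b\in\Theta .
\end{equation}

We claim that $\|T_bh\|_2\gtrsim\|h\|_2$ for some finite $\Xi\supset\Xi_0$. Suppose not, and let finite sets increase to $2\pi\mathbb Q^d$. We find $b_N\in\Theta$ and $\|h_N\|_2=1$ such that $\int h_N\mu_{b_N}\to0$ and $T_{b_N,\xi}h_N\to0$ for every $\xi\in2\pi\mathbb Q^d$. Along a subsequence, $b_N\to b\in\Theta$ uniformly and $h_N\rightharpoonup h$ weakly. Then $T_{b,\xi}h_N\to0$ for each $\xi$, and $\int h\mu_b=0$. So $h=0$ by Lemma \ref{lem-inj}. As $P_\tau^{b,\xi}$ is compact, it follows that $h_N\cdot a_{b,\xi}\to0$ in $L^2$. This contradicts (\ref{ell}).

Hence $M_b=(T_b^*T_b)^{-1}$ is uniformly bounded on $L^2$, and $S_b=T_bM_b$ satisfies the stated identity. We can write $T_b^*T_b=G_b+\mathcal K_b$, where $G_b$ is multiplication by the matrix $\sum_{\xi\in\Xi}\bar a_{b,\xi}a_{b,\xi}^{\mathsf T}$. This matrix and its inverse are bounded in $C^2$. Every term of $\mathcal K_b$ has on its left either $\bar a_{b,\xi}P_\tau^{b,\xi}$, or $(P_\tau^{b,\xi})^*$, or the function $\mu_b$. By Lemma \ref{lem-semi}, $\mathcal K_b$ therefore maps $L^2$ boundedly into $C^2$. The formula
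\[
M_b=G_b^{-1}(I-\mathcal K_bM_b)
\]
shows that $M_b$ is bounded on the four spaces. So is $T_b$, and hence so is $S_b$.
\end{proof}

\subsection{Stability}

\begin{prop}\label{prop-stab}
There is a finite set $\Xi'\supset\Xi$ such that, for all $b,b'\in\Theta$,
\[
\|b-b'\|_{H^{-1}}\lesssim\sum_{\xi\in\Xi'}\|r_{b,\xi}-r_{b',\xi}\|_{H^1}+\|\mu_b-\mu_{b'}\|_2+|j_b-j_{b'}| .
\]
\end{prop}

\begin{proof}
Let $h=b-b'$. Since $S_b$ is bounded on $H^1$,
\[
\|h\|_{H^{-1}}\lesssim\sum_{\xi\in\Xi}\|T_{b,\xi}h\|_{H^{-1}}+\Big|\int h\mu_b\Big|,\qquad\int h\mu_b=j_b-j_{b'}-\int b'(\mu_b-\mu_{b'}).
\]
We apply (\ref{ident}). First, $\|L'(r-r')\|_{H^{-1}}\lesssim\|r-r'\|_{H^1}$. Next, since $s>1$, we can write $g'=g_1+g_2$, where $g_1\in V_N$ has bounded coefficients and $\|g_2\|_{C^1}\to0$ uniformly as $N\to\infty$. Lemma \ref{lem-duh} gives
\[
\|(P-P')g_2\|_2\lesssim\|g_2\|_{C^1}\|h\|_{H^{-1}},
\]
and for a large fixed $N$ this term is absorbed by the left side. Finally,
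\[
(P-P')e_k=e_k\,(r_{b,\xi+2\pi k}-r_{b',\xi+2\pi k}).
\]
So we may take $\Xi'=\{\xi+2\pi k:\xi\in\Xi,\ |k|_\infty\le N\}$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm-conv}]
The pair $(Y_1,-D_1)$ has the one-step law of the diffusion with drift $b^*=b-2v_b$. This drift has invariant density $\mu_b$ and lies in a fixed larger ball of $\Ho^s$, to which we apply Proposition \ref{prop-stab}.

The two one-step laws have the same first marginal. Conditional total variation is bounded by conditional Hellinger distance, so
\[
\|r_{b,\xi}-r_{b^*,\xi}\|_2\lesssim\mathcal H(b).
\]
Also $\E_bD_1=\tau j_b$ and $\E_b|D_1|^2\lesssim1$, so the Cauchy--Schwarz inequality gives $|j_b-j_{b^*}|\lesssim\mathcal H(b)$. By (\ref{interp}) we have $\|r_{b,\xi}-r_{b^*,\xi}\|_{H^1}\lesssim\mathcal H(b)^{(s+1)/(s+2)}$, and the same bound follows for $\|v_b\|_{H^{-1}}$. A second use of (\ref{interp}) gives
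\[
\|v_b\|_2\lesssim\|v_b\|_{H^{-1}}^{s/(s+1)}\lesssim\mathcal H(b)^{s/(s+2)} .
\]
Sharpness is proved at the end of Section \ref{sec-low}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-key}}

\emph{1. The pilot.} In this step all averages are over $I_0$, and $O_P$ is uniform over $\Theta$. For $\xi\in\Xi'$, let $\tilde r_\xi\in V_K$ be the least squares fit of $e^{i\xi\cdot D_i}$ on $Y_{i-1}$, with $\tilde r_\xi=0$ if it is not unique.

By Lemma \ref{lem-mix}, the empirical Gram matrix of the basis $(e_k)$ differs from its mean by $O_P(K^dn^{-1/2})$ in Hilbert--Schmidt norm. This is $o_P(1)$ because $d<2s+4$. The mean is bounded below by $\min\mu$, so the inverse of the Gram matrix has norm $O_P(1)$. The coefficient vector of $\tilde r_\xi-\Pi_Kr_{b,\xi}$ is this inverse applied to
\[
\Big(\frac1m\sum_i\big(e^{i\xi\cdot D_i}-\Pi_Kr_{b,\xi}(Y_{i-1})\big)\overline{e_k(Y_{i-1})}\Big)_{|k|_\infty\le K}.
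\]
The mean of this vector has norm $\lesssim\|r_{b,\xi}-\Pi_Kr_{b,\xi}\|_2\lesssim K^{-s-2}$. Its total variance is $\lesssim K^d/n\lesssim K^{-2s-4}$. Hence
\[
\|\tilde r_\xi-r_{b,\xi}\|_2=O_P(K^{-s-2}).
\]
Likewise, the projection density estimator $\tilde\mu\in V_K$ and the average $\tilde\jmath=(m\tau)^{-1}\sum_iD_i$ satisfy $\|\tilde\mu-\mu\|_2+|\tilde\jmath-j_b|=O_P(K^{-s-1})$. Choose $\hat b$ to minimise
\[
b'\longmapsto K\sum_{\xi\in\Xi'}\|r_{b',\xi}-\tilde r_\xi\|_2+\|\mu_{b'}-\tilde\mu\|_2+|j_{b'}-\tilde\jmath|
\]
over $\Theta$, up to an error $K^{-s-1}$. The criterion is continuous, so $\hat b$ can be chosen measurably from a countable dense subset of $\Theta$.

Put $h=b-\hat b$ and $\delta_\xi=r_{b,\xi}-r_{\hat b,\xi}$. Compare $\hat b$ with the true drift in the criterion, and then use (\ref{interp}) with $N=K$ and Proposition \ref{prop-stab}. With probability at least $1-\varepsilon$ we obtain, for $l=0,1,2$,
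\begin{equation}\label{pilot2}
\|\delta_\xi\|_{H^l}\lesssim K^{l-s-2},\quad\|\eta\|_{H^l}\lesssim K^{l-s-1},\quad\|h\|_{H^{-1}}\lesssim K^{-s-1},\quad\|h\|_2\lesssim K^{-s}.
\end{equation}
On the same event,
\begin{equation}\label{pilotinf}
\|h\|_\infty\lesssim\omega,\qquad\|\eta\|_{C^l}\lesssim\omega K^{l-1},\qquad l=0,1,2.
\end{equation}
If $s\ge d/2$, this is (\ref{interp}) with $N=K$. If $s<d/2$, then $\omega=1$ and $d\le4$, and only $\|\eta\|_\infty\lesssim K^{-1}$ needs proof. It follows from (\ref{interp}) with $N=K^{1/2}$. Since
\begin{equation}\label{dv}
v-\hat v=h-\frac{\nabla\eta}{1+\eta},
\end{equation}
part 1 of the proposition is proved.

\emph{2. The functions $F_\varphi$.} For $\xi\in\Xi$ abbreviate
\[
P_\xi=P_\tau^{b,\xi},\quad\hat P_\xi=P_\tau^{\hat b,\xi},\quad\hat L_\xi=L^{\hat b,\xi},\quad g_\xi=\hat L_\xi1,\quad\gamma_\xi=(P_\xi-\hat P_\xi)g_\xi .
\]
Write $S_{\hat b}\varphi=((\psi_\xi)_{\xi\in\Xi},\psi_*)$ and define
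\begin{align*}
F_\varphi(y,z)={}&\frac{\dv\varphi(y)}{\hat\mu(y)}+\re\Big[\big(z/\tau-\hat b(y)\big)\cdot\bar\psi_*\Big]\\
&+\frac1{\hat\mu(y)}\re\sum_{\xi\in\Xi}\Big[\overline{\psi_\xi(y)}\big(e^{i\xi\cdot z}g_\xi(y+z)-\hat P_\xi g_\xi(y)\big)-\overline{\hat L_\xi^*\psi_\xi(y)}\big(e^{i\xi\cdot z}-r_{\hat b,\xi}(y)\big)\Big].
\end{align*}
These functions depend only on $\hat b$. The bound $\E F_\varphi(Z)^2\lesssim\|\varphi\|_{H^2}^2$ holds because $S_{\hat b}$ is bounded on $H^2$. Conditioning on the first component of $Z$, whose density is $\hat\mu(1+\eta)$, gives
\[
\E F_\varphi(Z)=-\langle\nabla\eta,\varphi\rangle+\re\Big[\bar\psi_*\cdot\int h\mu+\sum_{\xi\in\Xi}\big\langle(1+\eta)\gamma_\xi-\hat L_\xi((1+\eta)\delta_\xi),\psi_\xi\big\rangle\Big].
\]
By (\ref{ident}), $\gamma_\xi-\hat L_\xi\delta_\xi=T_{b,\xi}h$. The expression in square brackets is therefore $\langle T_{\hat b}h+R,S_{\hat b}\varphi\rangle$, where $R=((R_\xi)_{\xi\in\Xi},R_*)$ is given by
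\[
R_\xi=h\cdot\nabla_\xi\delta_\xi-i(P_\xi-\hat P_\xi)(\xi\cdot h)+\eta\gamma_\xi-\hat L_\xi(\eta\delta_\xi),\qquad R_*=\int h\eta\hat\mu .
\]
Proposition \ref{prop-inv} and (\ref{dv}) now give $\E F_\varphi(Z)=\langle v-\hat v+q,\varphi\rangle$, with
\[
q=\re S_{\hat b}^*R-\frac{\eta\nabla\eta}{1+\eta}.
\]

\emph{3. The remainder.} By duality, $S_{\hat b}^*$ is bounded for the $L^1$ and $L^2$ norms. So it suffices to check (\ref{q}) for $\eta\nabla\eta$ and for each term of $R$.
\begin{itemize}
\item For $(P_\xi-\hat P_\xi)(\xi\cdot h)$, Lemma \ref{lem-duh} bounds the $L^1$ norm by $\|h\|_2\|h\|_{H^{-1}}$ and the $L^2$ norm by $\|h\|_\infty\|h\|_{H^{-1}}$.
\item The same lemma gives $\|\gamma_\xi\|_2\lesssim K^{-s-1}$. Thus each of $h\cdot\nabla_\xi\delta_\xi$, $\eta\gamma_\xi$, $h\eta$ and $\eta\nabla\eta$ is a product of two factors. One has $L^2$ norm $O(K^{-s-1})$. The other has $L^2$ norm $O(K^{-s})$ and supremum $O(\omega)$.
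\item The term $\hat L_\xi(\eta\delta_\xi)$ is a sum of products $\nabla^j\eta\,\nabla^l\delta_\xi$ with $j+l\le2$ and bounded coefficients. By (\ref{pilot2}) and (\ref{pilotinf}), such a product has $L^1$ norm $O(K^{j+l-2s-3})$ and $L^2$ norm $O(\omega K^{j+l-s-3})$.
\end{itemize}
In each case (\ref{q}) follows. \qed

\section{Lower bounds}\label{sec-low}

\subsection{Expansion of the likelihood in a stream matrix}

Let $U$ be a smooth, periodic, real, antisymmetric matrix field, and define $b$ by $\dv(U\nabla g)=b\cdot\nabla g$. Then $\dv b=0$, so $\mu_b=1$ and $\sigma(b)=\|b\|_2^2$. Let $p_b(x,y)$ be the transition density on $\R^d$ at time $\tau$, and put $\ell_b=p_b/p_0$. We use the inner product
\[
\langle F,G\rangle_*=\int_{[0,1]^d}\int_{\R^d}F(x,y)G(x,y)\,p_0(x,y)\,dy\,dx .
\]

We need the following result of Auscher \cite{Auscher}; see also \cite[Chapter 1]{AT}. There are $\epsilon_0,c_0,C_0>0$, depending only on $d$, such that the heat kernel of $\dv(A\nabla)$ on $\R^d$ is bounded in modulus by
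\[
C_0t^{-d/2}e^{-c_0|x-y|^2/t}
\]
for every measurable \emph{complex} matrix field $A$ with $\|A-I\|_\infty\le\epsilon_0$. We may assume that $\epsilon_0\le1/8$ and $c_0<1$.

\begin{lem}\label{lem-exp}
If $\|U\|_\infty\le\epsilon_0/2$, then
\begin{equation}\label{rowcol}
\sup_x\int(\ell_b-1)^2p_0\,dy+\sup_y\int(\ell_b-1)^2p_0\,dx\lesssim\|U\|_\infty^2 .
\end{equation}
Moreover, $\ell_b=1+a_b+R_b$, where $a_b$ is linear in $b$ and
\[
\|a_b\|_*\lesssim\|b\|_{H^{-2}},\qquad\|R_b\|_*\lesssim\|U\|_\infty^2 .
\]
The constants depend only on $d$ and $\tau$.
\end{lem}

\begin{proof}
For $z\in\C$, let $p^z_t$ be the heat kernel of $\Delta+zb\cdot\nabla=\dv((I+zU)\nabla)$. The Duhamel series shows that $p_t^z(x,y)$ is an entire function of $z$.

Suppose that $|z|\|U\|_\infty\le\epsilon_0$. We use Davies' exponential weights \cite{Davies}. Fix $x,\zeta\in\R^d$ and let $u_t(y)=e^{\zeta\cdot(y-x)}p_t^z(x,y)$. With norms in $L^2(\R^d)$, the forward equation gives
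\[
\frac12\frac d{dt}\|u_t\|^2\le-\|\nabla u_t\|^2+|\zeta|^2\|u_t\|^2+\epsilon_0\big(\|\nabla u_t\|+|\zeta|\|u_t\|\big)^2\le\frac54|\zeta|^2\|u_t\|^2 .
\]
At time $t_0=c_0\tau$, the Gaussian bound gives $\|u_{t_0}\|^2\lesssim e^{\tau|\zeta|^2/2}$. Hence $\|u_\tau\|^2\lesssim e^{3\tau|\zeta|^2}$. Now integrate against $e^{-4\tau|\zeta|^2}d\zeta$. Since $\int e^{2\zeta\cdot(y-x)-4\tau|\zeta|^2}d\zeta$ is a constant multiple of $1/p_0(x,y)$, we obtain
\[
\sup_x\int\frac{|p_\tau^z(x,y)|^2}{p_0(x,y)}\,dy\lesssim1 .
\]
The same holds with $x$ and $y$ exchanged, because transposition replaces $U$ by $-U$.

By Cauchy's formula, the $k$-th Taylor coefficient of $z\mapsto p_\tau^z/p_0$ has size $O((\|U\|_\infty/\epsilon_0)^k)$ in both weighted norms. Let $a_b$ be the first coefficient. Summing the series at $z=1$ gives (\ref{rowcol}) and the bound on $R_b$.

It remains to bound $a_b$. Let $\beta_t$ be the bridge of $\sqrt2W$ from $x$ to $y$ over $[0,\tau]$. It is Gaussian with mean $x+t(y-x)/\tau$ and covariance $2t(\tau-t)I/\tau$. The first Duhamel term is
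\[
a_b(x,y)=\int_0^\tau\E\Big[b(\beta_t)\cdot\frac{y-\beta_t}{2(\tau-t)}\Big]dt=\frac{y-x}{2\tau}\cdot\int_0^\tau\big(e^{\frac{t(\tau-t)}\tau\Delta}b\big)\big(x+\tfrac t\tau(y-x)\big)\,dt .
\]
The second equality uses Gaussian integration by parts and $\dv b=0$. For fixed $y-x$, the last integral is a Fourier multiplier applied to $b$. Its symbol is bounded by
\[
\int_0^\tau e^{-4\pi^2|k|^2t(\tau-t)/\tau}dt\lesssim(1+|k|^2)^{-1}.
\]
Parseval's identity in $x$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-low}}

\emph{1. The alternatives.} We use Ingster's mixture method \cite{IS}. Let $J$ be as in Section \ref{sec-up}, so that $n\le J^{2s+4+d/2}$. Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ and a small $\lambda>0$. For $\alpha=(\alpha_k)$, indexed by $k\in\{0,\dots,J-1\}^d$, define the periodic functions
\[
f_\alpha(x)=\lambda J^{-s-3}\sum_k\alpha_k\phi(Jx-k),\qquad b_\alpha=(-\partial_2\Delta f_\alpha,\ \partial_1\Delta f_\alpha,\ 0,\dots,0).
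\]
The stream matrix $U_\alpha$ has $(U_\alpha)_{12}=-(U_\alpha)_{21}=\Delta f_\alpha$ and no other nonzero entries.

The bumps have disjoint supports. So if all $\alpha_k=\pm1$ and $\lambda$ is small, then
\begin{equation}\label{alts}
b_\alpha\in\Theta,\qquad\sigma(b_\alpha)=c_\phi\lambda^2J^{-2s},\qquad\|U_\alpha\|_\infty\lesssim J^{-s-1},
\end{equation}
with $c_\phi>0$. We write $\ell_\alpha,a_\alpha,R_\alpha$ for the functions of Lemma \ref{lem-exp}. For sign vectors $\alpha$, both the left side of (\ref{rowcol}) and $\|R_\alpha\|_*$ are at most $\kappa:=CJ^{-2s-2}$. Since $s>d/4$,
\begin{equation}\label{kappa}
n\kappa^2\lesssim J^{d/2-2s}\longrightarrow0 .
\end{equation}
For arbitrary real $\alpha$, the formula for $a_b$ gives
\[
\|a_\alpha\|_*^2\lesssim\|\nabla f_\alpha\|_2^2\lesssim\lambda^2J^{-2s-4-d}|\alpha|^2 .
\]
The matrix $\Gamma$ defined by $\langle a_\alpha,a_{\alpha'}\rangle_*=\alpha^{\mathsf T}\Gamma\alpha'$ therefore satisfies
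\begin{equation}\label{gram}
n\|\Gamma\|_{\rm op}\lesssim\lambda^2J^{-d/2},\qquad n^2\|\Gamma\|_{\rm HS}^2\le n^2J^d\|\Gamma\|_{\rm op}^2\lesssim\lambda^4 .
\end{equation}

\emph{2. The Markov dependence.} For sign vectors $\alpha,\alpha'$, the $\PP_0$-expectation of the product of the two likelihood ratios is $\langle Q^n1,1\rangle$. Here $Q$ acts on $L^2(\T^d)$ by
\[
Qg(x)=\int_{\R^d}p_0\,\ell_\alpha\,\ell_{\alpha'}(x,y)\,g(y)\,dy .
\]
Write $Q=e^{\tau\Delta}+A+E$. The operator $A$ has kernel $(p_{b_\alpha}-p_0)+(p_{b_{\alpha'}}-p_0)$, and $E$ has kernel $p_0(\ell_\alpha-1)(\ell_{\alpha'}-1)$. Lebesgue measure is invariant for all three diffusions, so $A1=A^*1=0$. By (\ref{rowcol}) and Schur's test, $\|A\|\le2\sqrt\kappa$ and $\|E\|\le\kappa$. Put
\[
\chi=\langle E1,1\rangle=\langle\ell_\alpha-1,\ell_{\alpha'}-1\rangle_*,\qquad|\chi|\le\kappa .
\]

Let $x_i$ and $y_i$ be the norms of the components of $Q^i1$ along and orthogonal to the constants. There is a fixed $\theta\in(e^{-4\pi^2\tau},1)$ such that, for large $n$,
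\[
x_{i+1}\le(1+\chi)x_i+\kappa y_i,\qquad y_{i+1}\le\kappa x_i+\theta y_i .
\]
Take $M=2/(1-\theta)$. For large $n$ we have $1+M\theta\le M(1+\chi)$, so the quantity $x_i+M\kappa y_i$ grows by a factor of at most $1+\chi+M\kappa^2$ at each step. By (\ref{kappa}),
\begin{equation}\label{Qn}
\langle Q^n1,1\rangle\le\exp(n\chi+o(1)),
\end{equation}
uniformly in $\alpha$ and $\alpha'$.

\emph{3. The mixture.} Let $\alpha,\alpha'$ be independent uniform sign vectors. We have
\[
n\chi=n\alpha^{\mathsf T}\Gamma\alpha'+n\langle a_\alpha,R_{\alpha'}\rangle_*+n\langle R_\alpha,a_{\alpha'}\rangle_*+o(1).
\]
Recall that $\E e^{t\cdot\alpha}\le e^{|t|^2/2}$. Given $\alpha'$, the second term is linear in $\alpha$, with a coefficient vector of length at most $n\|\Gamma\|_{\rm op}^{1/2}\kappa$. By (\ref{kappa}) and (\ref{gram}),
\[
\E\exp\big(3n\langle a_\alpha,R_{\alpha'}\rangle_*\big)\le\exp\big(\tfrac92n^2\|\Gamma\|_{\rm op}\kappa^2\big)=1+o(1).
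\]
The third term is handled in the same way. For the first, let $G,G'$ be independent standard Gaussian vectors. Applying the subgaussian bound in each variable in turn gives, for large $n$,
\[
\E e^{3n\alpha^{\mathsf T}\Gamma\alpha'}\le\E e^{3nG^{\mathsf T}\Gamma G'}=\det(I-9n^2\Gamma^2)^{-1/2}\le e^{9n^2\|\Gamma\|_{\rm HS}^2}.
\]

By H\"older's inequality and (\ref{Qn}), the $\chi^2$-divergence of the uniform mixture of the $\PP_{b_\alpha}$ from $\PP_0$ is at most $\exp(C\lambda^4+o(1))-1$. For small $\lambda$ and large $n$, their total variation distance is therefore less than $\varepsilon$. Together with (\ref{alts}), this proves the bound for tests. It also proves the bound for estimators with $\rho_n^2$ in place of $\rho_n^2+n^{-1/2}$.

\emph{4. The parametric term.} For a constant drift $b=(\beta,0,\dots,0)$ we have $\sigma(b)=\beta^2$, and the increments are independent Gaussians. Fix a small $\beta>0$ and let $\beta'=\beta+\lambda n^{-1/2}$. The relative entropy between the two sample laws is $\tau\lambda^2/4$, while the values of $\sigma$ differ by at least $2\beta\lambda n^{-1/2}$. The two-point bound gives the rate $n^{-1/2}$. For each $n$ we use whichever of the two constructions gives the larger bound. \qed

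\begin{proof}[Proof of sharpness in Theorem \ref{thm-conv}]
Take $b=b_\alpha$ with all $\alpha_k=1$ and $\lambda$ fixed, and let $J\to\infty$. The reversed drift is $-b$. By the triangle inequality and Lemma \ref{lem-exp},
\[
\mathcal H(b)\le\|\ell_b-1\|_*+\|\ell_{-b}-1\|_*\lesssim J^{-s-2},
\]
whereas $\sigma(b)\asymp J^{-2s}$.
\end{proof}

\section{Estimates on the transition semigroup}\label{sec-semi}

Throughout this section, $\xi$ ranges over a bounded set, $b,b'\in\Theta$, $P_t=P_t^{b,\xi}$ and $P_t'=P_t^{b',\xi}$. The first lemma lists standard facts.

\begin{lem}\label{lem-semi}
The following bounds hold uniformly.
\begin{enumerate}
\item For $0<t\le\tau$, the operator $P_t$ is bounded on $L^1$, $L^2$ and $H^{-1}$, and
\[
\|P_tg\|_2\lesssim t^{-1/2}\|g\|_{H^{-1}},\qquad\|P_tg\|_{C^2}\lesssim t^{-1/2}\|g\|_{C^1}.
\]
\item For $\tau/2\le t\le\tau$, the operator $P_t$ maps $L^1$ and $H^{-1}$ boundedly into $\Ho^{s+2}$. Its $L^2$ adjoint maps $L^1$ boundedly into $\Ho^{s+1}$.
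\item The kernel of $P_\tau^{b,0}$ on $\T^d$ and the density $\mu_b$ lie between positive constants, and $\|\mu_b\|_{\Ho^{s+1}}\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
On bounded time intervals, the transition density on $\R^d$ satisfies two-sided Gaussian bounds \cite{Aronson}, and its gradient satisfies a Gaussian upper bound \cite[Chapter 1]{Friedman}. This gives the $L^1$ and $L^2$ bounds, the two-sided bounds in part 3, and the $L^1\to L^\infty$ bounds for $P_t$ and its adjoint at positive times.

The first order operator $\mathcal B=L^{b,\xi}-\Delta$ maps $L^2$ to $H^{-1}$ and $C^2$ to $C^1$, because $b\in C^1$. The rest of part 1 follows from
\[
P_t=e^{t\Delta}+\int_0^te^{(t-u)\Delta}\mathcal BP_u\,du,
\]
the corresponding bounds for the heat semigroup, and the singular Gronwall lemma.

Part 2 now follows from the parabolic Schauder estimates away from $t=0$; see \cite{Friedman,Lunardi}. They give two derivatives more than $b$ for $\partial_tu=L^{b,\xi}u$, and one more for the adjoint equation, whose drift term is in divergence form. Finally, $\mu_b$ is fixed by the adjoint of $P_\tau^{b,0}$.
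\end{proof}

The next lemma gives the gain of one derivative in Proposition \ref{prop-key}. A direct estimate of Duhamel's formula diverges logarithmically at $t=0$. We avoid this by first integrating the singular term in time, a device used for scalar diffusions in \cite[Section 3.2]{Wang}.

\begin{lem}\label{lem-duh}
Let $h=b-b'$ and $g\in C^1(\T^d)$. Then
\begin{gather}
\|(P_\tau-P'_\tau)g\|_2\lesssim\|h\|_{H^{-1}}\|g\|_{C^1},\label{d1}\\
\|(P_\tau-P'_\tau)g\|_1\lesssim\|h\|_2\|g\|_{H^{-1}},\qquad\|(P_\tau-P'_\tau)g\|_2\lesssim\|h\|_\infty\|g\|_{H^{-1}}.\label{d2}
\end{gather}
Moreover, the maps $b\mapsto P_\tau^{b,\xi}\in\mathcal L(L^2,C^1)$ and $b\mapsto\mu_b\in C^0$ are continuous for the uniform norm on $\Theta$.
\end{lem}

\begin{proof}
Duhamel's formula reads
\[
(P_\tau-P'_\tau)g=\int_0^\tau P_{\tau-t}\big(h\cdot\nabla_\xi P'_tg\big)\,dt .
\]
Multiplication by $C^1$ functions is bounded on $H^{-1}$. By Lemma \ref{lem-semi}, the integrand therefore has $L^2$ norm $\lesssim(\tau-t)^{-1/2}t^{-1/2}\|h\|_{H^{-1}}\|g\|_{C^1}$. This proves (\ref{d1}).

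For (\ref{d2}), put $G_t=\int_0^tP'_ug\,du$. Then $\|G_t\|_2\lesssim\|g\|_{H^{-1}}$ and $L^{b',\xi}G_t=P'_tg-g$. Hence $\|\Delta G_t\|_{H^{-1}}\lesssim\|g\|_{H^{-1}}$, and so $\|G_t\|_{H^1}\lesssim\|g\|_{H^{-1}}$. Integrating by parts on $[0,\tau/2]$ gives
\begin{align*}
(P_\tau-P'_\tau)g={}&P_{\tau/2}(h\cdot\nabla_\xi G_{\tau/2})+\int_0^{\tau/2}L^{b,\xi}P_{\tau-t}(h\cdot\nabla_\xi G_t)\,dt\\
&+\int_{\tau/2}^\tau P_{\tau-t}(h\cdot\nabla_\xi P'_tg)\,dt .
\end{align*}
In each term, an operator that is uniformly bounded on $L^1$ and $L^2$ acts on the product of $h$ with a field of $L^2$ norm $O(\|g\|_{H^{-1}})$. H\"older's inequality gives (\ref{d2}).

Continuity of $b\mapsto P_\tau^{b,\xi}$ follows from (\ref{d2}), part 2 of Lemma \ref{lem-semi} and (\ref{interp}). If $b_N\to b$ uniformly, then $(\mu_{b_N})$ is relatively compact in $C^2$. Every limit point is an invariant density for $b$, and hence equals $\mu_b$.
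\end{proof}

\begin{lem}\label{lem-mix}
Uniformly over $\Theta$, every square integrable function $F$ of $Z_1$ satisfies
\[
\operatorname{Var}_b\Big(\sum_{i=1}^mF(Z_i)\Big)\lesssim m\,\E_b|F(Z_1)|^2 .
\]
Moreover, there is $\theta<1$ such that the joint law of three blocks of $(Z_i)$, separated by gaps of length $m$, is within $O(\theta^m)$ of the product of their laws in total variation.
\end{lem}

\begin{proof}
Let $P=P_\tau^{b,0}$. By Lemma \ref{lem-semi}, there is a fixed $\theta<1$ such that
\[
Pg=(1-\theta)\int g\,\mu_b+\theta Qg,
\]
where $Q$ is a Markov operator preserving $\mu_b$. Thus $P^k$ has norm at most $\theta^k$ on centred functions in $L^2(\mu_b)$. Also, the law of $Y_{i+k}$ given the past up to step $i$ is within $\theta^k$ of $\mu_b$ in total variation, which proves the second claim. For $k\ge2$,
\[
\E_b[F(Z_k)\mid Z_1]=P^{k-2}\bar F(Y_1),\qquad\bar F(y)=\E_b[F(Z_1)\mid Y_0=y].
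\]
The covariances therefore decay geometrically, and summing them gives the first claim.
\end{proof}

\end{document}
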